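\documentclass[11pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
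\renewcommand{\bar}{\overline}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Statistical inference of tensors with an arbitrary prior and sublinear rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inference of tensor products of an $N\times K$ matrix in Gaussian noise, with any interaction and any order. For every bounded prior, the free energy is shown to be close to a Hopf formula whose initial condition is conditioned on the signal. No differentiability or concentration is assumed. At fixed rank the error is $O(N^{-1/2}\log N)$, and it has the optimal order $N^{-1/2}$ when the interaction is nondegenerate. The formula holds to leading order whenever $K=o(N)$, and this range cannot be enlarged.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
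Take positive integers $N,K,L,\p$ and a matrix $A\in\R^{K^\p\times L}$. For $x\in\R^{N\times K}$, put $\Phi(x):=N^{-(\p-1)/2}x^{\otimes\p}A$. A signal $X\in\R^{N\times K}$ is drawn from a law $P$, called the prior, and is observed through
\[
Y:=\sqrt{2t}\,\Phi(X)+W,\qquad \bar Y:=X\sqrt{2h}+Z .
\]
Here $t\ge0$, the matrix $h$ lies in the cone $\S^K_+$ of positive semi-definite matrices, and $W,Z$ are independent standard Gaussian arrays, independent of $X$. The free energy is
\[
F_N(t,h):=\frac1N\log\int \exp\Big(\sqrt{2t}\,\Phi(x)\cdot Y-t|\Phi(x)|^2+\sqrt{2h}\cdot(x^\intercal\bar Y)-h\cdot(x^\intercal x)\Big)\,\d P(x),
\]
and $\bar F_N:=\E F_N$. Up to an explicit term, $-N\bar F_N$ is the mutual information between the signal and the observations. We write $\cdot$ for the entry-wise inner product, and $|\cdot|$, $\|\cdot\|$, $|\cdot|_*$ for the Frobenius, operator and nuclear norms. Symmetric matrices are ordered by the cone $\S^K_+$. The interaction enters through
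\[
\H(q):=(AA^\intercal)\cdot q^{\otimes\p},\qquad q\in\R^{K\times K}.
\]

For fixed $K$ and $A$, and $|X|\le\sqrt{NK}$, Chen, Mourrat and Xia \cite[Theorem~1.1]{CMX} proved that $\bar F_N$ converges to the Hopf formula
\begin{equation}\label{e.hopf}
f(t,h):=\sup_{q\in\S^K_+}\inf_{h'\in\S^K_+}\big\{q\cdot(h-h')+\psi(h')+t\H(q)\big\}.
\end{equation}
They need two hypotheses: $\bar F_N(0,\cdot)$ converges to a function $\psi$ of class $C^1$, and $F_N$ concentrates locally uniformly in $(t,h)$. They leave open whether differentiability is necessary for general $A$. We remove both hypotheses, estimate the error, and allow the rank to grow.

We normalize the model by requiring
\begin{equation}\label{e.norm}
\|X\|\le\sqrt N\quad\text{a.s.},\qquad\qquad \nabla\H(I)\le\p I .
\end{equation}
When $K$ is fixed, the setting of \cite{CMX} reduces to this one by rescaling $X$, $A$, $t$ and $h$. Fix $T\ge1$, and set $\Q:=\{q:0\le q\le I\}$ and $\Lambda:=(\p+1)T+1$. For a continuous function $\phi$ on $\Lambda\Q$, define
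\[
\mathsf S_t\phi(h):=\max_{q\in\Q}\min_{h'\in\Lambda\Q}\big\{q\cdot(h-h')+\phi(h')+t\H(q)\big\}.
\]
For the convex functions $\psi$ that arise in \eqref{e.hopf}, the restriction to compact sets changes nothing (Lemma~\ref{l.same}). The initial condition we use is the random function
\[
\psi_X(h):=\E[F_N(0,h)\mid X],
\]
which involves only the linear channel.

\begin{theorem}\label{t.main}
There is a constant $C$, depending only on $\p$ and $T$, with the following property. For all $N\ge2$ and $K\le N$, all $A$ and $P$ satisfying \eqref{e.norm}, and all $(t,h)\in[0,T]\times T\Q$,
\begin{equation}\label{e.main}
\E\big|F_N(t,h)-\mathsf S_t\psi_X(h)\big|\le C\min\Big\{K^{\p+\frac32}\,\frac{\log N}{\sqrt N},\ K\Big(\frac KN\Big)^{\frac1{4\p+4}}\Big\}.
\end{equation}
Suppose moreover that $\p\ge2$ and that, for some $c_0>0$,
\begin{equation}\label{e.nondeg}
\H(q)\ge c_0\|q\|^\p\qquad\text{for every }q\in\S^K_+.
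\end{equation}
Then the left side of \eqref{e.main} is at most $C'N^{-1/2}$, where $C'$ depends only on $\p,T,K,c_0$.
\end{theorem}

Under \eqref{e.norm}, the free energy is in general of order $K$, so \eqref{e.main} identifies its leading order whenever $K=o(N)$. Condition \eqref{e.nondeg} holds for every nontrivial model with $K=1$, and for $\H(q)=\sum_{k,l}q_{kl}^\p$ with $\p$ even. The first corollary strengthens the theorem of \cite{CMX}.

\begin{corollary}\label{c.fixed}
Fix $K$, $\p$ and $A$. In place of \eqref{e.norm}, assume that $|X|\le\sqrt{NK}$. Suppose that for each $h\in\S^K_+$, the variable $F_N(0,h)$ converges in probability to a constant $\psi(h)$. Then $\E|F_N(t,h)-f(t,h)|\to0$ for every $(t,h)\in[0,\infty)\times\S^K_+$.

If the rows of $X$ are i.i.d.\ with a fixed law, this error is $O(N^{-1/2}\log N)$. It is $O(N^{-1/2})$ if also $\p\ge2$ and \eqref{e.nondeg} holds.
\end{corollary}

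The second corollary concerns symmetric tensors of growing rank.

\begin{corollary}\label{c.rank}
Let $\p\ge2$, and let $\Phi(x)=N^{-(\p-1)/2}\sum_{k=1}^K(x_{\cdot,k})^{\otimes\p}$, so that $\H(q)=\sum_{k,l}q_{kl}^\p$. Let the entries of $X$ be i.i.d.\ with a fixed centered law on $[-1,1]$, and let $\psi_1$ be the function $\bar F_1(0,\cdot)$ for $K=1$. If $K=o(N)$, then for every $t\ge0$,
\[
\lim_{N\to\infty}\frac1K\bar F_N(t,0)=\sup_{y\ge0}\inf_{u\ge0}\big\{\psi_1(u)-uy+ty^\p\big\}.
\]
\end{corollary}

\begin{remark}\label{r.mixture}
The conditioning on $X$ cannot be dispensed with. Take $K=1$ and $\H(q)=q^2$, and let $X$ be $0$ or $(1,\dots,1)^\intercal$ with equal probabilities. Lemma~\ref{l.cond} below gives $\bar F_N(t,h)\to(h+t)/2$, whereas \eqref{e.hopf} with $\psi(h)=h/2$ equals $h/2+t/4$.
\end{remark}

\begin{remark}
Appendix~\ref{a.opt} shows that neither the rate $N^{-1/2}$ nor the range $K=o(N)$ can be improved in general. We do not know whether the logarithm can be removed when \eqref{e.nondeg} fails, for instance when $\H(q)=q_{11}q_{22}$. The powers of $K$ and of $K/N$ in \eqref{e.main} are not claimed to be optimal.
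\end{remark}

\subsection{Related works}
The limit free energy was found for finite-rank symmetric matrices in \cite{LM}, for symmetric tensors of even order in \cite{LBM}, and for all interactions of order two in \cite{Reeves}. The Hamilton--Jacobi method of \cite{Mourrat,CX} led to the general result of \cite{CMX}. The later works \cite{CI,RR}, on overlap concentration and on nonlinear observations, keep a differentiability hypothesis and a concentration hypothesis.

The closest quantitative results that we know are the following. El Alaoui and Krzakala \cite{EK} obtain the rate $N^{-1/2}\log N$ for the rank-one spiked Wigner model with i.i.d.\ entries, by an argument that uses the convexity of $\H$. For $\p=2$ and independent bounded rows, Reeves \cite{Reeves} bounds the error by $O(K^4N^{-1/5})$, which allows $K=O(N^\alpha)$ for $\alpha<1/20$. He also gives a bound for general priors in terms of the variance of the free energy.

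For $\p=2$, the formula in Corollary~\ref{c.rank} was predicted in \cite{PBM}. Barbier, Ko and Rahman \cite{BKR} proved it for $K=o(\sqrt{\log N})$ under further assumptions on the prior, and conjectured that it extends to $K=o(N)$. Corollary~\ref{c.rank} proves this conjecture for the free energy, without those assumptions. A reduction to rank one for tensors of even order and fixed rank appears in \cite{MR}.

From \cite{CMX} we take the convexity of $\bar F_N$, the monotonicity of its gradient, and the idea of using these two properties to identify the limit. The link between fluctuations of the free energy and of the overlap in Section~\ref{s.overlap} follows the continuous-time approach of Reeves \cite{Reeves}, which builds on \cite{VW}. Gaussian concentration conditional on the signal is used in \cite{EK}.

Our proof does not use viscosity solutions. We run the true model up to time $s$ and the Hopf formula from $s$ to $t$, and we show that the result hardly depends on $s$. At a maximizer of the Hopf formula, we select an order interval of values of $h$ on which the free energy is almost affine. At the center of this interval the overlap concentrates. Maximality then bounds the effect of the remaining fluctuations on $\H$, because $\H$ is convex in positive directions.

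Section~\ref{s.prop} gathers basic estimates and explains how we avoid a concentration hypothesis. Section~\ref{s.overlap} treats the overlap, and Section~\ref{s.convex} constructs the order interval. The theorem and its corollaries are proved in Section~\ref{s.proof}.

\section{Properties of the free energy}\label{s.prop}

Until the end of the proof of Theorem~\ref{t.main}, every prior satisfies \eqref{e.norm}, and we drop the index $N$. Constants $C$ depend only on $\p$ and $T$ unless we say otherwise. We set
\[
\eps:=\sqrt{K/N},\qquad \kappa:=K\eps^2\log(1/\eps),\qquad r:=2\p K^2,\qquad \mathcal D:=[0,T]\times\Lambda\Q .
\]
We assume that $\eps\le1/2$; otherwise the theorem is immediate from Lemma~\ref{l.lip}. The $L^m$ norm of a random variable is $\|\cdot\|_m$. We write $\la\cdot\ra$ for the posterior average, and $R:=x^\intercal x'/N$ for the overlap of two independent posterior samples. The matrix $R$ need not be symmetric, and $\|R\|\le1$. Expectations and norms of functions of $R$ are taken under $\E\la\cdot\ra$.

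\subsection{The nonlinearity}
Let $\M$ be the symmetric $\p$-linear form on $\R^{K\times K}$ such that $\H(R)=\M(R,\dots,R)$.

\begin{lemma}\label{l.M}
On $(\S^K_+)^\p$, the form $\M$ is nonnegative and nondecreasing in each argument. If $R_i=E_i^{1/2}G_iE_i^{1/2}$ with $E_i\in\S^K_+$, then
\begin{equation}\label{e.M1}
|\M(R_1,\dots,R_\p)|\le\M(E_1,\dots,E_\p)\prod_i\|G_i\| .
\end{equation}
For arbitrary matrices $R_i$, we have $|\M(R_1,\dots,R_\p)|\le|R_1|_*\prod_{i\ge2}\|R_i\|$.
\end{lemma}

\begin{proof}
If $R_i=u_i^\intercal v_i$, then $(AA^\intercal)\cdot\bigotimes_iR_i=\big((\bigotimes_iu_i)A\big)\cdot\big((\bigotimes_iv_i)A\big)$. This gives the first claim. After symmetrization, the Cauchy--Schwarz inequality gives
\[
|\M(R_1,\dots,R_\p)|^2\le\M(u_1^\intercal u_1,\dots,u_\p^\intercal u_\p)\,\M(v_1^\intercal v_1,\dots,v_\p^\intercal v_\p).
\]
Choosing $u_i=E_i^{1/2}$ and $v_i=G_iE_i^{1/2}$ yields \eqref{e.M1}. For the last claim, the singular value decomposition reduces us to $R_1=u^\intercal v$ with unit row vectors $u,v$. Take $u_i=I$ and $v_i=R_i$ for $i\ge2$, and note that $\M(u^\intercal u,I,\dots,I)=\p^{-1}\nabla\H(I)\cdot u^\intercal u\le1$, and likewise for $v$.
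\end{proof}

In particular, $|\H(R)|\le K$ if $\|R\|\le1$, and $0\le\nabla\H(q)\le\p I$ if $q\in\Q$. For $q\in\Q$, define the Taylor remainder
\[
\B_q(R):=\H(R)-\H(q)-\nabla\H(q)\cdot(R-q)=\sum_{k=2}^\p\binom\p k\M(\underbrace{R-q,\dots,R-q}_{k},q,\dots,q).
\]
On $\{\|R\|\le3\}$, both $\H$ and $\B_q$ are $C$-Lipschitz for the nuclear norm. The next lemma bounds the remainder in any direction by the remainder in a positive direction.

\begin{lemma}\label{l.rem}
Let $q\in\Q$, $0<E\le I$ and $\|R\|\le1$, and put $\sigma:=|E^{-1/2}(R-q)E^{-1/2}|_*$. For every $\vartheta\in(0,1]$,
\[
|\B_q(R)|\le\min\Big\{(1+\sigma)^\p\,\B_q(q+E),\ (2/\vartheta)^\p\,\B_q(q+E)+C\sqrt\vartheta\,\sigma\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{e.M1}, if $\|E^{-1/2}\Delta E^{-1/2}\|\le\mu$ with $\mu\ge1$, then $|\B_q(q+\Delta)|\le\mu^\p\B_q(q+E)$. The first bound follows with $\Delta=R-q$. For the second, let $\Pi$ be the spectral projection of $E$ on its eigenvalues larger than $\vartheta$. We can take $\mu=2/\vartheta$ for $\Delta=\Pi(R-q)\Pi$, and $|R-q-\Delta|_*\le2\sqrt\vartheta\,\sigma$.
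\end{proof}

\subsection{Derivatives and fluctuations}
The following facts are \cite[(2.1), (2.2) and Lemmas~2.1--2.3]{CMX}.

\begin{lemma}\label{l.CMX}
For every prior, $\bar F$ is convex and $C^1$ on $[0,\infty)\times\S^K_+$, with
\[
\partial_t\bar F=\tfrac1N\E|\la\Phi(x)\ra|^2=\E\la\H(R)\ra,\qquad \nabla\bar F=\tfrac1N\E\big[\la x\ra^\intercal\la x\ra\big]=\E\la R\ra .
\]
Moreover, $\nabla\bar F(t,h)\le\nabla\bar F(t,h+b)$ for every $b\in\S^K_+$.
\end{lemma}

By \eqref{e.norm}, we have $\nabla\bar F\in\Q$. Hence $\phi=\bar F(t,\cdot)$ satisfies, for $h,h',b,b'\in\S^K_+$,
\begin{align}
\phi\big(\tfrac{h+h'}2\big)&\le\tfrac12\phi(h)+\tfrac12\phi(h'),\label{e.mid}\\
\phi(h)&\le\phi(h')+\tr(h-h')_+,\label{e.slope}\\
\phi(h+b)+\phi(h+b')&\le\phi(h)+\phi(h+b+b').\label{e.super}
\end{align}

For $\|x\|\le\sqrt N$, let $g_x(t,h)$ be the expectation of $F(t,h)$ over the noise when the signal equals $x$. Thus $\psi_X=g_X(0,\cdot)$. We use the Gaussian inequality of Maurey and Pisier \cite{Pisier}: for $m\ge2$ and a Lipschitz function $V$ of a standard Gaussian vector,
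\begin{equation}\label{e.pisier}
\|V-\E V\|_m\le C\sqrt m\,\big\||\nabla V|\big\|_m .
\end{equation}

\begin{lemma}\label{l.lip}
We have $g_x(0,0)=0$ and $|g_x(t,h)-g_x(t',h')|\le3K(|t-t'|+\|h-h'\|)$. For $(t,h)\in\mathcal D$ and $m\ge2$, we have $\|F(t,h)-g_X(t,h)\|_m\le C\sqrt m\,\eps$.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives, for symmetric $b$,
\[
\partial_tg_X=\E\big[\la2\H(x^\intercal X/N)-\H(R)\ra\,\big|\,X\big],\qquad b\cdot\nabla g_X=\E\big[b\cdot\la2x^\intercal X/N-R\ra\,\big|\,X\big].
\]
This proves the Lipschitz bound. Since $|\Phi(x)|^2\le NK$ and $|x|^2\le NK$, the gradient of $F$ in $(W,Z)$ has norm at most $C\eps$. We conclude with \eqref{e.pisier}.
\end{proof}

\subsection{Conditioning the prior}
Lemma~\ref{l.CMX} concerns an average over $X$, but it holds for every prior. By applying it to conditioned priors, we will obtain information on individual signals. For a Borel set $\A$ with $P(\A)>0$, let $F^\A$ be the free energy computed from the same observations with the prior $P(\cdot\mid\A)$.

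\begin{lemma}\label{l.cond}
For every $(t,h)$ and $m\ge1$,
\[
\E\big[|F^\A(t,h)-F(t,h)|^m\,\big|\,X\in\A\big]^{1/m}\le\frac{m-\log P(\A)}N .
\]
\end{lemma}

\begin{proof}
The variable $V:=N(F^\A-F)=\log\la\mathbf 1_\A\ra-\log P(\A)$ is at most $-\log P(\A)$. Also, $\E[e^{-V}\mid X\in\A]=\E[\mathbf 1_\A(X)/\la\mathbf 1_\A\ra]\le1$. So the negative part of $V$ is stochastically dominated by a standard exponential variable.
\end{proof}

A \emph{box} is a tuple $\mathsf b=(s,h_0,a,q,v)$ with $s\in[0,T]$, $a,q\in\Q$, $0\le h_0\le\Lambda I-a$ and $|v|\le6\Lambda K$. It describes an affine function on the order interval from $h_0$ to $h_0+a$. We set
\[
d_x(\mathsf b):=\max_{0\le b\le a}|g_x(s,h_0+b)-v-q\cdot b| .
\]

\begin{proposition}\label{p.typ}
There is a set $\Omega$ with $P(\Omega)\ge1-\eps^2$ for which the following holds. Given $x\in\Omega$ and at most four boxes, there is a prior $P'$ such that, for each of these boxes $\mathsf b$ and each $0\le b\le a$,
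\begin{equation}\label{e.typ}
\big\|g'_{X'}(s,h_0+b)-v-q\cdot b\big\|_r\le d_x(\mathsf b)+C\kappa .
\end{equation}
Here $X'$ has law $P'$, and $g'$ is defined like $g$ with the prior $P'$.
\end{proposition}

\begin{proof}
Write $b=a^{1/2}\beta a^{1/2}$ with $\beta\in\Q$. By Lemma~\ref{l.lip}, uniformly in $y$, the quantity $d_y(\mathsf b)$ is a $CK$-Lipschitz function of $(s,h_0,a^{1/2},q,v/K)$, where matrices carry the operator norm. For this distance, the set of boxes has an $\eps^2$-net of cardinality at most $\eps^{-CK^2}$.

For each quadruple $(\mathsf b_i)$ of elements of the net, partition $\{\|y\|\le\sqrt N\}$ according to the four integers $\lfloor d_y(\mathsf b_i)/(K\eps^2)\rfloor$. Altogether this produces at most $\eps^{-C_1K^2}$ sets. Let $\Omega$ be the complement of the union of those with probability less than $\eps^{(C_1+2)K^2}$. Then $P(\Omega)\ge1-\eps^2$.

Given $x\in\Omega$ and the boxes, approximate them by elements of the net. Let $\A$ be the set of the corresponding partition that contains $x$, and let $P':=P(\cdot\mid\A)$. For every $y\in\A$ and each given box, $d_y(\mathsf b)\le d_x(\mathsf b)+CK\eps^2$. By Lemma~\ref{l.cond} and Jensen's inequality, $\|g'_{X'}-g_{X'}\|_r\le C\kappa$ at each point of $\mathcal D$.
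\end{proof}

The box $(s,h_0,0,0,g_x(s,h_0))$ has $d_x=0$. For this box, \eqref{e.typ} implies that the averaged free energy $\bar F'$ of $P'$ satisfies
\begin{equation}\label{e.point}
|\bar F'(s,h_0)-g_x(s,h_0)|\le C\kappa .
\end{equation}
Each of \eqref{e.mid}--\eqref{e.super} involves at most four points, so we obtain the following.

\begin{corollary}\label{c.approx}
For $x\in\Omega$ and $s\in[0,T]$, the function $g_x(s,\cdot)$ satisfies \eqref{e.mid}--\eqref{e.super} on $\Lambda\Q$, up to an additive error $C\kappa$.
\end{corollary}

\section{Concentration of the overlap}\label{s.overlap}

In this section, we show that if the free energy is almost affine on an order interval, then the overlap at its center is close to the slope. The prior is arbitrary, and $(s,h_0,a,q,v)$ is a box with $a>0$.

Append to the observations at $(s,h)$ a further observation $X\sqrt{2b}+Z'$, with independent noise. The free energy then changes by
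\[
U(h,b):=\frac1N\log\Big\la\exp\Big(\sqrt{2b}\cdot x^\intercal(X\sqrt{2b}+Z')-b\cdot x^\intercal x\Big)\Big\ra .
\]
Given $X$, the sum $F(s,h)+U(h,b)$ has the law of $F(s,h+b)$.

\begin{proposition}\label{p.pin}
Suppose that $\|U(h,b)-q\cdot b\|_r\le\delta$ whenever $h_0\le h\le h+b\le h_0+a$. Then the overlap at $(s,h_0+a/2)$ satisfies
\[
\big\||a^{1/2}(R-q)a^{1/2}|_*\big\|_r\le C\big(\delta+K\eps\|a\|^{1/2}\big).
\]
\end{proposition}

\begin{proof}
Put $\xi:=Xa^{1/2}$, $\tilde q:=Na^{1/2}qa^{1/2}$ and $V:=NK\|a\|$, so that $|\xi|^2\le V$. For real random variables, we write $V_1\lesssim V_2$ if
\[
\|(V_1-V_2)_+\|_r\le C\big(N\delta+\sqrt{rV}\big),
\]
and $V_1\approx V_2$ if this holds in both directions. These relations are preserved by conditional expectations and by averaging over a parameter. A continuous martingale started at $0$ with bracket at most $CV$ is $\approx0$. Throughout, $G$ is any deterministic $K\times K$ matrix with $\|G\|\le1$.

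Let $\eta_u:=\sqrt2\,u\xi+B_u$, where $B$ is an independent Brownian motion in $\R^{N\times K}$. Let $\F_u$ be generated by the observations at $(s,h_0)$ and by $(\eta_{u'})_{u'\le u}$. The pair formed by $X$ and its posterior given $\F_u$ has the same law as in the model at $(s,h_0+ua)$. Set $m_u:=\E[\xi\mid\F_u]$. The innovation $\hat B_u:=\eta_u-\sqrt2\int_0^um_{u'}\,\d u'$ is a Brownian motion for $(\F_u)$. Define
\[
w:=4\int_0^{1/4}m_u\,\d u,\qquad S:=4\int_0^{1/4}m_u^\intercal m_u\,\d u,\qquad m:=m_{3/4}.
\]

\emph{Step 1.} We show that
\begin{equation}\label{e.step1}
G\cdot S\approx G\cdot\tilde q,\qquad |m|^2\lesssim\tr\tilde q .
\end{equation}
By It\^o's formula,
\[
NU(h_0,a/4)=\int_0^{1/4}|m_u|^2\,\d u+\sqrt2\int_0^{1/4}m_u\cdot\d\hat B_u ,
\]
so $\tr S\approx\tr\tilde q$. Next, let $u\le3/4$, $\beta\in\Q$ and $b:=\frac14a^{1/2}\beta a^{1/2}$. We apply Lemma~\ref{l.CMX} with the posterior given $\F_u$ as the prior. The tangent inequality at the origin reads
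\[
\E[NU(h_0+ua,b)\mid\F_u]\ge\tfrac14\,\beta\cdot m_u^\intercal m_u .
\]
Therefore $\beta\cdot m_u^\intercal m_u\lesssim\beta\cdot\tilde q$. This contains the second part of \eqref{e.step1}, and gives $\beta\cdot S\lesssim\beta\cdot\tilde q$. Using the same bound for $I-\beta$, together with $\tr S\approx\tr\tilde q$, we get $\beta\cdot S\approx\beta\cdot\tilde q$. The symmetric part of $G$ is a difference of two elements of $\Q$, so \eqref{e.step1} follows.

\emph{Step 2.} We show that
\begin{equation}\label{e.step2}
G\cdot w^\intercal m\approx G\cdot\tilde q,\qquad G\cdot w^\intercal w\approx G\cdot\tilde q,\qquad |m-w|^2\approx0 .
\end{equation}
Since $\sqrt2(\xi-m_u)\,\d u=\d\hat B_u-\d B_u$, we have
\[
G\cdot(w^\intercal\xi-S)=2\sqrt2\int_0^{1/4}(m_uG)\cdot(\d\hat B_u-\d B_u)\approx0 .
\]
Here each of the two integrals is a martingale in its own filtration. Conditioning on $\F_{3/4}$ and using \eqref{e.step1} gives the first claim. By Jensen's inequality, $S\ge w^\intercal w$. Moreover,
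\[
\tr(S-w^\intercal w)+|m-w|^2=\tr S+|m|^2-2w\cdot m\lesssim0 .
\]
Both terms on the left are nonnegative, so both are $\approx0$. The other two claims follow.

\emph{Step 3.} Let $(\xi',\eta')$ be a copy of $(\xi,\eta)$ that is conditionally independent of it given $\F_{1/2}$, and define $m'$ accordingly. Then $\xi'^\intercal\xi$ has the law of $Na^{1/2}Ra^{1/2}$. Let $\zeta$ be a function of $\F_{1/2}$, $\xi'$ and $\eta'$ with $|\zeta|^2\le V$. We have
\[
\zeta\cdot\xi=2\sqrt2\,\zeta\cdot(\eta_{3/4}-\eta_{1/2})-2\sqrt2\,\zeta\cdot(B_{3/4}-B_{1/2}).
\]
The last term is conditionally Gaussian, hence $\approx0$. Conditioning on $(\F_{3/4},\xi',\eta')$ leaves the first term on the right unchanged and turns $\xi$ into $m$. Thus $\zeta\cdot\xi\approx\zeta\cdot m$.

We use this with $\zeta=\xi'G$, and then with the two copies exchanged and $\zeta=mG^\intercal$. This gives $G\cdot\xi'^\intercal\xi\approx G\cdot m'^\intercal m$. Since
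\[
m'^\intercal m=m'^\intercal w+w^\intercal m-w^\intercal w+(m'-w)^\intercal(m-w),
\]
we deduce from \eqref{e.step2} that $G\cdot\xi'^\intercal\xi\approx G\cdot\tilde q$.

Finally, the unit ball of the operator norm has a $\frac12$-net with at most $5^{K^2}$ elements. For any matrix $\Delta$, the norm $|\Delta|_*$ is at most twice the maximum of $G\cdot\Delta$ over this net. As $r\ge K^2$, taking the maximum costs at most a factor $5$ in $L^r$. It remains to note that $\sqrt{rV}/N\le CK\eps\|a\|^{1/2}$.
\end{proof}

We now express the hypothesis in terms of $g_X$. The second estimate below serves only to remove the logarithm under \eqref{e.nondeg}.

\begin{corollary}\label{c.pin}
Suppose that $\|g_X(s,h_0+b)-v-q\cdot b\|_r\le\delta$ for all $0\le b\le a$. Then the overlap at $(s,h_0+a/2)$ satisfies
\begin{equation}\label{e.pin1}
\big\||a^{1/2}(R-q)a^{1/2}|_*\big\|_r\le C(\delta+K\eps).
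\end{equation}
With $\omega:=(\delta+\eps)\|a^{-1}\|$ and a constant $C$ that may also depend on $K$,
\begin{equation}\label{e.pin2}
\big\||a^{1/2}(R-q)a^{1/2}|_*\big\|_r\le C\big(\delta+\eps\|a\|^{1/2}+\eps\,\omega^{1/r}\big).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{l.lip}, the hypothesis of Proposition~\ref{p.pin} holds with $2\delta+CK\eps$ in place of $\delta$. This proves \eqref{e.pin1}.

Now let constants depend on $K$, and let $\mathcal I$ be the order interval from $h_0+a/4$ to $h_0+3a/4$. Each $h\in\mathcal I$ is the center of the interval from $h-a/4$ to $h+a/4$, which lies in the original one. Proposition~\ref{p.pin} therefore gives $\E\la|R-q|\ra\le C\omega$ at every point of $\mathcal I$. By Lemma~\ref{l.CMX}, the functions $\partial_t\bar F(s,\cdot)$ and $\nabla\bar F(s,\cdot)$ oscillate by at most $C\omega$ on $\mathcal I$.

Take $h\le h+b$ in $\mathcal I$. Let $\la\cdot\ra'$ be the posterior after the observation that defines $U(h,b)$ is added, and put
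\[
\Xi:=\tfrac1N|\la x\ra'-\la x\ra|^2+\tfrac1N|\la\Phi(x)\ra'-\la\Phi(x)\ra|^2\le C .
\]
By the orthogonality of martingale increments, $\E\Xi$ is the increment of $\tr\nabla\bar F+\partial_t\bar F$ between $h$ and $h+b$. So $\E\Xi\le C\omega$, and $\|\Xi^{1/2}\|_r\le C\omega^{1/r}$. The squared gradient of $U(h,b)$ in $(W,Z,Z')$ is at most $C(\Xi+\|a\|)/N$. Applying \eqref{e.pisier} conditionally on $X$, we get
\[
\|U(h,b)-\E[U(h,b)\mid X]\|_r\le C\eps\big(\omega^{1/r}+\|a\|^{1/2}\big).
\]
Also, $\E[U(h,b)\mid X]=g_X(s,h+b)-g_X(s,h)$ is within $2\delta$ of $q\cdot b$ in $L^r$. Proposition~\ref{p.pin} on $\mathcal I$ now gives \eqref{e.pin2}.
\end{proof}

\section{Convex analysis of the Hopf formula}\label{s.convex}

For a continuous function $\phi$ on $\Lambda\Q$, for $q\in\Q$ and for symmetric $h$, let
\[
\phi^*(q):=\max_{h'\in\Lambda\Q}\{q\cdot h'-\phi(h')\},\qquad \hat\phi(h):=\max_{q\in\Q}\{q\cdot h-\phi^*(q)\}.
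\]
The function $\hat\phi$ is convex, and $\hat\phi\le\phi$ on $\Lambda\Q$. By the minimax theorem \cite{Sion},
\begin{equation}\label{e.dual}
\hat\phi(h)=\min_\mu\Big\{\int\phi\,\d\mu+\tr\big(h-h_\mu\big)_+\Big\},
\end{equation}
where $\mu$ runs over the probability measures on $\Lambda\Q$ and $h_\mu$ is the mean of $\mu$.

\subsection{Preliminaries}

\begin{lemma}\label{l.env}
If $x\in\Omega$, $s\in[0,T]$ and $\phi=g_x(s,\cdot)$, then $0\le\phi-\hat\phi\le CK\eps^{3/2}$ on $\Lambda\Q$.
\end{lemma}

\begin{proof}
We use Maurey's sampling argument. Let $\mu$ be optimal in \eqref{e.dual}, and let $\bar h$ be the average of $2^k$ independent samples $h_i$ from $\mu$. By Corollary~\ref{c.approx}, using \eqref{e.slope} once and \eqref{e.mid} on $k$ successive levels,
\[
\phi(h)\le2^{-k}\sum_i\phi(h_i)+\tr(h-h_\mu)_++|\bar h-h_\mu|_*+C(k+1)\kappa .
\]
We have $\E|\bar h-h_\mu|_*\le\sqrt K\,\E|\bar h-h_\mu|\le\Lambda K2^{-k/2}$. Take expectations and choose $k=\lceil4\log_2(1/\eps)\rceil$.
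\end{proof}

Let $\tau\in[0,T]$ and $h\in T\Q$. Choose a maximizer $q$ in
\[
\mathsf S_\tau\phi(h)=\max_{q\in\Q}\{q\cdot h+\tau\H(q)-\phi^*(q)\},
\]
and set
\[
h_*:=h+\tau\nabla\H(q)\in(\Lambda-1)\Q,\qquad J(p):=\phi^*(p)-\phi^*(q)-h_*\cdot(p-q)\quad(p\in\Q).
\]
The maximality of $q$ means that
\begin{equation}\label{e.max}
\tau\B_q(p)\le J(p)\qquad\text{for every }p\in\Q .
\end{equation}
The function $J$ is convex and vanishes at $q$, while $\B_q$ vanishes to second order at $q$. Hence $J\ge0$, and therefore
\begin{equation}\label{e.contact}
\hat\phi(h_*)=q\cdot h_*-\phi^*(q),\qquad \mathsf S_\tau\phi(h)=\hat\phi(h_*)+q\cdot(h-h_*)+\tau\H(q).
\end{equation}

\begin{lemma}\label{l.same}
If $\psi:\S^K_+\to\R$ is convex and satisfies \eqref{e.slope}, then $\mathsf S_t\psi(h)=f(t,h)$ on $[0,T]\times T\Q$.
\end{lemma}

\begin{proof}
By \eqref{e.slope}, the infimum in \eqref{e.hopf} is $-\infty$ unless $q\le I$. So $f\le\mathsf S_t\psi$. Conversely, \eqref{e.dual} shows that $\hat\psi=\psi$ on $\Lambda\Q$. By \eqref{e.contact}, the point $h_*$ minimizes $h'\mapsto\psi(h')-q\cdot h'$ on $\Lambda\Q$, which is a neighborhood of $h_*$ in $\S^K_+$. By convexity it is a minimizer on all of $\S^K_+$, so $f\ge\mathsf S_t\psi$.
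\end{proof}

\subsection{An order interval of large volume}
The next proposition takes the place of the differentiability hypothesis. It is a quantitative counterpart of the maximal subgradient found in \cite[Section~3]{CMX}. The interval is selected by maximizing a volume, as for John's ellipsoid.

\begin{proposition}\label{p.box}
Let $x\in\Omega$, $s\in[0,T]$, $\phi=g_x(s,\cdot)$ and $\tau\in(0,T]$, and let $q,h_*$ be as above. Put $\alpha:=\tau/T$, and suppose that $\eps^{3/2}\le\lambda\le\alpha$. There is a matrix $0<a\le\alpha I$ such that $E:=\lambda a^{-1}$ satisfies
\[
E\le I,\qquad \tau\B_q(q+E)\le C\lambda K,
\]
and such that the box $\mathsf b=(s,h_*,a,q,\phi(h_*))$ satisfies $d_x(\mathsf b)\le C\lambda K$.
\end{proposition}

\begin{proof}
For symmetric $b$, let
\[
D(b):=\hat\phi(h_*+b)-\hat\phi(h_*)-q\cdot b=\max_{p\in\Q}\{(p-q)\cdot b-J(p)\}\ge0 .
\]
Let $a$ minimize the convex function $D(a)-\lambda\log\det a$ over $\{0<a\le\alpha I\}$. The optimality condition provides a maximizer $p\in\Q$ in the formula for $D(a)$, and a matrix $\nu\ge0$, such that
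\[
E=p-q+\nu,\qquad \nu(\alpha I-a)=0 .
\]
Taking the inner product of the first identity with $a$, we find
\begin{equation}\label{e.budget}
\lambda K=D(a)+J(p)+\alpha\tr\nu .
\end{equation}
All three terms are nonnegative, so each is at most $\lambda K$.

Let $e$ be a unit eigenvector of $a$. If its eigenvalue is less than $\alpha$, then $\nu e=0$ and $e^\intercal Ee=e^\intercal(p-q)e\le1$. Otherwise $e^\intercal Ee=\lambda/\alpha\le1$. Thus $E\le I$. By \eqref{e.max} and \eqref{e.budget},
\[
\tau\B_q(q+E)=\tau\B_q(p+\nu)\le\tau\B_q(p)+C\tau\tr\nu\le C\lambda K .
\]

Finally, let $0\le b\le a$. Corollary~\ref{c.approx} for \eqref{e.super} and Lemma~\ref{l.env} give $D(b)+D(a-b)\le D(a)+CK\eps^{3/2}$. Hence $0\le D(b)\le C\lambda K$. One more use of Lemma~\ref{l.env} yields the bound on $d_x(\mathsf b)$.
\end{proof}

\section{Convergence and applications}\label{s.proof}

\subsection{Convergence}
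Fix $(t,h)\in[0,T]\times T\Q$ and $x\in\Omega$. For $s\in[0,t]$, put
\[
\phi_s:=g_x(s,\cdot),\qquad \Theta(s):=\mathsf S_{t-s}\phi_s(h).
\]
Then $\Theta(0)=\mathsf S_t\psi_x(h)$ and $\Theta(t)=\hat\phi_t(h)$. By Lemmas~\ref{l.lip} and~\ref{l.env},
\begin{equation}\label{e.short}
|\Theta(t-\tau)-g_x(t,h)|\le4K\tau+CK\eps^{3/2}\qquad(0\le\tau\le t).
\end{equation}

We prove the two parts of the theorem together. For $\tau\in[T\eps,t]$, write $\alpha:=\tau/T$. In the general case, set
\[
\theta:=1,\qquad e(\tau):=K\min\big\{K^\p\eps,\ \eps^{\frac1{\p+1}}+\alpha\,\eps^{\frac1{2\p+2}}\big\}.
\]
In the nondegenerate case \eqref{e.nondeg}, let constants also depend on $K$ and $c_0$, and set
\[
\theta:=\max\big\{(\eps/\alpha)^{\frac1{\p(r+1)}},\ \alpha^{1/2}\big\},\qquad e(\tau):=\eps\theta .
\]

\begin{proposition}\label{p.step}
For $\tau\in[T\eps,t]$, we have $\Theta(t-\tau)\le g_x(t,h)+Ce(\tau)$. If also $2\tau\le t$, then $\Theta(t-\tau)\le\Theta(t-2\tau)+Ce(\tau)$.
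\end{proposition}

\begin{proof}
Let $s:=t-\tau$ and $\lambda:=\eps\theta$. Then $\eps^{3/2}\le\lambda\le\alpha$ and $\lambda K\le Ce(\tau)$. Take $q,h_*,a,E$ and the box $\mathsf b$ from Proposition~\ref{p.box}. Write
\[
\sigma(R):=|E^{-1/2}(R-q)E^{-1/2}|_*=\lambda^{-1}|a^{1/2}(R-q)a^{1/2}|_*,\qquad \ell(R):=\H(q)+\nabla\H(q)\cdot(R-q).
\]

\emph{Step 1.} We control the overlap for a conditioned prior. Fix $(s',h')\in\mathcal D$ with $|s'-s|\le\tau$. Let $P'$ be given by Proposition~\ref{p.typ} for the boxes $\mathsf b$ and $(s',h',0,0,\phi_{s'}(h'))$, and let $R$ be the overlap for $P'$ at $(s,h_*+a/2)$. We claim that
\begin{equation}\label{e.sigma}
\|\sigma(R)\|_r\le C_2K,
\end{equation}
with $C_2$ independent of $(s',h')$. Corollary~\ref{c.pin} applies to $P'$ with $\delta=C\lambda K$. In the general case, \eqref{e.sigma} follows from \eqref{e.pin1}. In the nondegenerate case,
\[
c_0\|E\|^\p\le\H(E)\le\B_q(q+E)\le C\eps/\alpha,
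\]
so $\|E\|\le C\theta^{r+1}$. Thus $\omega\le C\eps\|E\|/\lambda\le C\theta^r$. Since also $\|a\|\le\theta^2$, the claim follows from \eqref{e.pin2}.

The set $\mathcal C:=\{p\in\Q:\sigma(p)\le C_2K\}$ is compact and convex, and it contains $\bar R:=\E\la R\ra$. We apply Lemma~\ref{l.rem} with $\vartheta=\eps^{1/(\p+1)}$, using $\tau\B_q(q+E)\le C\lambda K$ and $r\ge\p$. This gives
\begin{equation}\label{e.remainder}
\tau\,\E\la|\B_q(R)|\ra+\tau\max_{p\in\mathcal C}|\B_q(p)|\le Ce(\tau).
\end{equation}

\emph{Step 2.} We use a tangent plane of $\bar F'$. By Lemma~\ref{l.CMX},
\[
\bar F'(s',h')\ge\bar F'(s,h_*+a/2)+\bar R\cdot(h'-h_*-a/2)+(s'-s)\,\E\la\H(R)\ra .
\]
By \eqref{e.point}, the left side is at most $\phi_{s'}(h')+C\kappa$. By \eqref{e.typ}, the first term on the right is at least $\phi_s(h_*)+q\cdot a/2-C\lambda K$. We also have $|(\bar R-q)\cdot a|\le\lambda\sigma(\bar R)\le C\lambda K$, and $\E\la\H(R)\ra=\ell(\bar R)+\E\la\B_q(R)\ra$. With \eqref{e.remainder}, we obtain
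\[
\phi_{s'}(h')\ge\phi_s(h_*)+\bar R\cdot(h'-h_*)+(s'-s)\ell(\bar R)-Ce(\tau).
\]
Since $h_*-h=\tau\nabla\H(q)$, identity \eqref{e.contact} gives $\phi_s(h_*)+\bar R\cdot(h-h_*)\ge\Theta(s)-\tau\ell(\bar R)$. We have thus shown that, for every $(s',h')$ as in Step~1,
\begin{equation}\label{e.key}
\max_{p\in\mathcal C}\big\{\phi_{s'}(h')+p\cdot(h-h')+(t-s')\ell(p)\big\}\ge\Theta(s)-Ce(\tau).
\end{equation}
The choice $(s',h')=(t,h)$ proves the first assertion.

\emph{Step 3.} Take $s'=t-2\tau$. By Lemma~\ref{l.env}, we may replace $\phi_{s'}$ by $\hat\phi_{s'}$ in \eqref{e.key}. The expression in braces is then convex in $h'\in\Lambda\Q$ and affine in $p\in\mathcal C$. By the minimax theorem, there is a single $p\in\mathcal C$ for which the inequality holds for every $h'$. Since $\hat\phi_{s'}\le\phi_{s'}$ and $\H(p)=\ell(p)+\B_q(p)$, we conclude from \eqref{e.remainder} that
\[
\Theta(s')\ge\min_{h'\in\Lambda\Q}\big\{\phi_{s'}(h')+p\cdot(h-h')+2\tau\H(p)\big\}\ge\Theta(s)-Ce(\tau).\qedhere
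\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $x\in\Omega$. If $t<T\eps$, then \eqref{e.short} gives $|g_x(t,h)-\Theta(0)|\le CK\eps$. Otherwise, let $\tau_j:=2^{-j}t$, and let $n\le\log_2(1/\eps)$ be the largest integer with $\tau_n\ge T\eps$. The first part of Proposition~\ref{p.step} gives $\Theta(0)\le g_x(t,h)+Ce(\tau_0)$. The second part and \eqref{e.short} give
\[
g_x(t,h)\le\Theta(t-\tau_n)+CK\eps\le\Theta(0)+CK\eps+C\sum_{j=1}^ne(\tau_j).
\]
In the general case,
\[
\sum_{j=0}^ne(\tau_j)\le CK\min\big\{K^\p\eps\log(1/\eps),\ \eps^{\frac1{2\p+2}}\big\}.
\]
In the nondegenerate case, this sum is bounded by two geometric series and is at most $C\eps$.

Outside $\Omega$, both $g_x(t,h)$ and $\mathsf S_t\psi_x(h)$ are bounded by $CK$, so this set contributes at most $CK\eps^2$ to the expectation. Finally, $\E|F(t,h)-g_X(t,h)|\le C\eps$ by Lemma~\ref{l.lip}.
\end{proof}

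\subsection{Fixed rank}

\begin{proof}[Proof of Corollary~\ref{c.fixed}]
Replacing $(X,A,t,h)$ by $(X/\sqrt K,\,A/c,\,c^2K^\p t,\,Kh)$ leaves both $F_N$ and \eqref{e.hopf} unchanged. Taking $c$ large, we may assume \eqref{e.norm}, and we choose $T$ so that $(t,h)\in[0,T]\times T\Q$.

By Lemma~\ref{l.lip}, the functions $\psi_X$ are uniformly Lipschitz and converge to $\psi$ in probability at each point. Hence $\E\max_{\Lambda\Q}|\psi_X-\psi|\to0$. In particular, $\psi$ is the limit of $\bar F_N(0,\cdot)$, so it is convex and satisfies \eqref{e.slope}. By Lemma~\ref{l.same},
\[
|\mathsf S_t\psi_X(h)-f(t,h)|\le\max_{\Lambda\Q}|\psi_X-\psi| ,
\]
and the convergence follows from Theorem~\ref{t.main}.

If the rows are i.i.d., then $\psi_X$ is an average of $N$ i.i.d.\ uniformly Lipschitz functions that vanish at $0$ and have mean $\psi$. Dudley's entropy bound \cite[Chapter~8]{Vershynin} gives $\E\max_{\Lambda\Q}|\psi_X-\psi|\le CN^{-1/2}$, and the rates follow.
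\end{proof}

\subsection{Symmetric tensors of sublinear rank}

\begin{proof}[Proof of Corollary~\ref{c.rank}]
Here $\nabla\H(I)=\p I$. Let $\psi:=\bar F_N(0,\cdot)$, which depends on $K$ but not on $N$, and let $f$ be given by \eqref{e.hopf}. Lemma~\ref{l.CMX} requires only $|X|\le\sqrt{NK}$, so it applies to $\psi$. It gives $0\le\nabla\psi\le N^{-1}\E[X^\intercal X]\le I$.

\emph{Step 1.} We show that $\bar F_N(t,0)=f(t,0)+o(K)$. There is an absolute constant $\rho\ge1$ such that $\A:=\{\|x\|\le\rho\sqrt N\}$ has probability at least $1-2e^{-N}$, see \cite[Theorem~4.4.5]{Vershynin}. Lemma~\ref{l.cond} does not use \eqref{e.norm}, and $\|F_N(t,0)\|_2$ grows at most polynomially in $N$. So conditioning the prior on $\A$ changes $\bar F_N(t,0)$ by $o(1)$.

Theorem~\ref{t.main} applies to $X/\rho$ under the conditioned prior. Let $\psi^\A_X$ be the initial condition for $P(\cdot\mid\A)$. In view of Lemma~\ref{l.same}, it suffices to show that, for each fixed $\Lambda'$,
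\begin{equation}\label{e.unif}
\E\Big[\max_{\Lambda'\Q}|\psi_X^\A-\psi|\,\Big|\,X\in\A\Big]=o(K).
\end{equation}
Let $m:=2+K^2\log(1/\eps)$ and $h\in\Lambda'\Q$. The map $x\mapsto\psi_x(h)$ is convex and $C\eps$-Lipschitz on $\R^{N\times K}$. Talagrand's inequality for convex functions of independent bounded variables \cite[Theorem~5.2.16]{Vershynin} gives $\|\psi_X(h)-\psi(h)\|_m\le C\sqrt m\,\eps$. By Lemma~\ref{l.cond}, conditionally on $\A$,
\[
\|\psi^\A_X(h)-\psi(h)\|_m\le C\sqrt m\,\eps+Cm/N=o(K).
\]
Both $\psi_X^\A$ and $\psi$ are $CK$-Lipschitz for the operator norm, and $\Lambda'\Q$ has an $\eps$-net with at most $e^{Cm}$ points. This proves \eqref{e.unif}.

\emph{Step 2.} We show that every $h\in\S^K_+$, with eigenvalues $u_1,\dots,u_K$, satisfies
\begin{equation}\label{e.spec}
K\psi_1\Big(\frac{\tr h}K\Big)\le\psi(h)\le\sum_{k=1}^K\psi_1(u_k).
\end{equation}
When $h$ is a multiple of a projection, the upper bound is a form of the Zamir--Feder inequality \cite{ZF}. Since the entries are independent and centered, $\psi(uI)=K\psi_1(u)$ and $\nabla\psi(uI)=\psi_1'(u)I$. The lower bound is the tangent inequality at $u=\tr h/K$.

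For the upper bound, let $h_u$ be obtained from $h$ by replacing each eigenvalue $u_k$ with $\min(u_k,u)$. Let $\Pi_u$ be the spectral projection of $h$ on its eigenvalues larger than $u$. Since $h_u\le uI$, the monotonicity of $\nabla\psi$ gives
\[
\psi(h)=\int_0^\infty\Pi_u\cdot\nabla\psi(h_u)\,\d u\le\int_0^\infty\psi_1'(u)\tr\Pi_u\,\d u=\sum_k\psi_1(u_k).
\]

\emph{Step 3.} Let $f_1$ be the limit claimed in the corollary. Taking $q=yI$ in \eqref{e.hopf} and using the lower bound in \eqref{e.spec} gives $f(t,0)\ge Kf_1$. Conversely, if $q\in\S^K_+$ has eigenvalues $y_k$, then Jensen's inequality gives
\[
\H(q)\le\sum_k\big((q^2)_{kk}\big)^{\p/2}\le\sum_ky_k^\p .
\]
Restrict the infimum in \eqref{e.hopf} to matrices $h'$ that are diagonal in an eigenbasis of $q$. The upper bound in \eqref{e.spec} then gives $f(t,0)\le Kf_1$.
\end{proof}

\appendix

\section{On the optimality of the bounds}\label{a.opt}

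We give two examples in which the bounds cannot be improved, even after averaging the free energy. In both, the symmetry of the prior makes $g_x$ independent of $x$ on the support of $P$. Hence $\psi_X=\psi:=\bar F_N(0,\cdot)$ and $\mathsf S_t\psi_X=f(t,\cdot)$. The first example satisfies \eqref{e.nondeg}.

\begin{proposition}
Let $K=1$ and $\H(q)=q^3$, and let $P$ be uniform on $\{\pm1\}^N$. There are $t_c,c>0$ such that $\bar F_N(t_c,0)-f(t_c,0)\ge cN^{-1/2}$ for all large $N$.
\end{proposition}

\begin{proof}
Here $\psi(h)=\E\log\cosh(\sqrt{2h}Z+2h)-h$ for a standard Gaussian $Z$, so $h-\log2\le\psi(h)\le Ch^2$. The conjugate $\psi^\star(q):=\sup_{h\ge0}\{qh-\psi(h)\}$ is lower semi-continuous, and $cq^2\le\psi^\star(q)\le\log2$ on $[0,1]$. Thus $\psi^\star(q)/q^3$ attains a minimum $t_c>0$ over $(0,1]$, at some point $q_c$. We have $f(t_c,0)=0$ and $f(t,0)\ge(t-t_c)q_c^3$.

Let $t':=t_c+MN^{-1/2}$. By Theorem~\ref{t.main}, we can fix $M$ so that $\bar F_N(t',0)\ge N^{-1/2}$ for large $N$. Let $\P_t$ be the law of $Y$, and let $V:=\log(\d\P_{t_c}/\d\P_0)$. Under $\P_{t_c}$, we have $V=NF_N(t_c,0)$. Given $X$, passing from $t_c$ to $t'$ shifts $Y$ by a vector of squared norm $2N(\sqrt{t'}-\sqrt{t_c})^2\le C$. By data processing, $\|\d\P_{t'}/\d\P_{t_c}\|_2\le C$, where norms are taken under $\P_{t_c}$. Therefore
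\[
\sqrt N\le N\bar F_N(t',0)=\int\Big(\log\frac{\d\P_{t'}}{\d\P_{t_c}}+V\Big)\,\d\P_{t'}\le C+C\|V\|_2 .
\]
Theorem~\ref{t.main} and Lemma~\ref{l.lip} give $\|V\|_4\le C\sqrt N$. By H\"older's inequality, $\|V\|_1\ge\|V\|_2^3/\|V\|_4^2\ge c\sqrt N$. Since $\E e^{-V}=1$, the negative part of $V$ has mean at most $1$. So $\E V\ge c\sqrt N-2$.
\end{proof}

The second example shows that the error is of the same order as the free energy when $K$ is proportional to $N$.

\begin{proposition}
Let $\H(q)=|q|^2$, with $\Phi(x)=N^{-1/2}xx^\intercal$. Let the first $K$ rows of $X$ form the matrix $\sqrt N\,O$, where $O$ is Haar distributed on the orthogonal group, and let the other rows vanish. Then $\bar F_N(1,0)-f(1,0)\ge cK^2/N$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
The matrix $XX^\intercal$ is deterministic, so $\bar F_N(1,0)=\H(I)=K$. We have $\psi(uI)=uK-\mathcal I/N$, where $\mathcal I$ is the mutual information between $X$ and $\sqrt{2u}X+Z$. With $X'$ an independent copy of $X$, the Bhattacharyya (cutoff rate) bound gives
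\[
\mathcal I\ge-\log\E e^{-u|X-X'|^2/4}=\tfrac12uNK-\log\E e^{uN\tr O/2}\ge\tfrac12uNK-C(uN)^2 .
\]
For the last step, realize $O$ as the polar factor of a standard Gaussian matrix $G$. Then $\E[G\mid O]=c_KO$ with $c_K\ge c\sqrt K$, and Jensen's inequality gives $\E e^{y\tr O}\le e^{Cy^2}$ for all real $y$.

Choosing $u\le1$ to be a small multiple of $K/N$ yields $\mathcal I\ge cK^2$. Taking $h'=uI$ in the Hopf formula, we conclude that
\[
f(1,0)\le\max_{q\in\Q}\{|q|^2-u\tr q\}+\psi(uI)\le K-cK^2/N.\qedhere
\]
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{BKR} J.~Barbier, J.~Ko, and A.~A.~Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.

\bibitem{CI} H.-B.~Chen and V.~Issa. Differentiability and overlap concentration in optimal Bayesian inference. arXiv:2501.08786.

\bibitem{CMX} H.-B.~Chen, J.-C.~Mourrat, and J.~Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue}, 5:1161--1189, 2022.

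\bibitem{CX} H.-B.~Chen and J.~Xia. Hamilton--Jacobi equations for inference of matrix tensor products. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 58, 2022.

\bibitem{EK} A.~El~Alaoui and F.~Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. arXiv:1801.01593.

\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields}, 173, 2019.

\bibitem{LBM} C.~Luneau, J.~Barbier, and N.~Macris. Mutual information for low-rank even-order symmetric tensor estimation. arXiv:1904.04565.

\bibitem{MR} R.~H.~Morsi and A.~A.~Rahman. Equivalence of fixed-rank and rank-one even-order symmetric tensor factorization. arXiv:2609.06971.

\bibitem{Mourrat} J.-C.~Mourrat. Hamilton--Jacobi equations for finite-rank matrix inference. \emph{Ann. Appl. Probab.}, 30:2234--2260, 2020.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

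\bibitem{PBM} F.~Pourkamali, J.~Barbier, and N.~Macris. Matrix inference in growing rank regimes. \emph{IEEE Trans. Inform. Theory}, 70:8133--8163, 2024.

\bibitem{Reeves} G.~Reeves. Information-theoretic limits for the matrix tensor product. arXiv:2005.11273.

\bibitem{RR} R.~Rossetti and G.~Reeves. Statistical limits for finite-rank tensor estimation. arXiv:2506.06749.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\bibitem{VW} K.~Venkat and T.~Weissman. Pointwise relations between information and estimation in Gaussian noise. \emph{IEEE Trans. Inform. Theory}, 58, 2012.

\bibitem{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{ZF} R.~Zamir and M.~Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory}, 39, 1993.

\end{thebibliography}

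\end{document}
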